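\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Succ}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{The dispersion of LT codes under peeling decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An LT code is specified by a degree distribution, and its design problem asks for the distribution with which the peeling decoder needs the fewest symbols. We solve this problem to second order on the erasure channel, with matching constants, for every fixed failure probability and in the moderate deviations regime. For erasure probability $p$, the dispersion of the best LT codes is $(1-p)\kappa_p^2$, where $\kappa_p=\int_0^1\{1/x-1-(1-p)\log^2x\}^{1/2}dx$. This always exceeds the dispersion of the channel, and no high-rate precode reduces it under two-stage decoding. We also show that the design problem is convex at every finite length. The proofs combine an exact formula for the success probability with the martingale from Reeve's proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality.
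\end{abstract}

Suppose that $K$ input symbols are to be sent over a channel which erases each transmitted symbol independently with probability $p\in[0,1)$, and write $q:=1-p$. Given a distribution $\Omega$ on $[K]:=\{1,\ldots,K\}$, an LT code generates output symbols independently by drawing a degree $d\sim\Omega$ and adding together a uniformly random set of $d$ inputs. The peeling decoder repeatedly looks for a received symbol involving exactly one unknown input, and solves for that input. These codes are due to \citet{luby2002}, who proved that with the robust soliton distribution $K+O(\sqrt K\log^2(K/\delta))$ received symbols suffice with probability $1-\delta$. The Raptor codes of \citet{shokrollahi2006} first apply a precode, and choose $\Omega$ by the heuristic that the ripple (the set of inputs ready to be solved for) should be proportional to the square root of the number of unknown inputs; see also \citet{sorensen2012}. For a given $\Omega$, \citet{karp2004} and \citet{maneva2006} compute the failure probability by dynamic programming, \citet{darling2005} obtain fluid and diffusion limits, and \citet{hajek2006} discusses diffusion approximations for LT codes. \citet{hyytia2007} optimised $\Omega$ for very short messages. The closest work to ours is that of \citet{maatouk2009}, who computed the variance of the ripple while a constant fraction of the inputs is unknown, and proposed keeping the mean ripple several standard deviations above zero. They left open both the last stage of decoding and the resulting design problem. By contrast, the second-order behaviour of the best unrestricted codes is well understood \citep{strassen1962,polyanskiy2010}, and scaling laws are available for fixed sparse-graph ensembles which operate away from capacity \citep{amraoui2009,dembo2008}. To our knowledge, the second-order term for optimised LT codes has not been determined before.

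We treat LT and Raptor codes together. Write $K=k+r$, where $k$ is the length of the message and $r\ge0$ is the redundancy of a linear precode. Let $\Succ_n(\Omega)$ be the probability that peeling recovers at least $k$ of the $K$ inputs when $n$ symbols are transmitted, and set
\[
n^*(k,r,\delta):=\min\{n:\Succ_n(\Omega)\ge1-\delta\text{ for some }\Omega\}.
\]
When $r=0$, the quantity $\Succ_n(\Omega)$ is the success probability of the LT code. When $r>0$, it is an upper bound on the success probability of any two-stage decoder, which peels first and then decodes the precode from the recovered inputs.

Let $B$ be a standard Brownian motion. For $x\in(0,1]$ define
\[
G(x):=\int_x^1\frac{dB(y)}{y}+qB(1/q)\log x,\qquad
\sigma^2(x):=\operatorname{Var}G(x)=\frac1x-1-q\log^2x .
\]
The Cauchy--Schwarz inequality shows that $\sigma>0$ on $(0,1)$. Our two constants are
\[
\kappa_p:=\int_0^1\sigma(x)\,dx,\qquad
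\beta_p(\delta):=\inf\biggl\{\int_0^1f(x)\,dx:\ \Prob\{G\le f\text{ on }(0,1]\}\ge1-\delta\biggr\},
\]
where the infimum is over continuous, integrable $f:(0,1]\to\R$. Thus $\beta_p(\delta)$ is the least area of a one-sided confidence band for $G$. As $p$ increases from $0$ to $1$, the constant $\kappa_p$ increases from $\kappa_0\approx1.16$ to $\pi/2$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Fix $p\in[0,1)$ and let $k\to\infty$.
\begin{enumerate}
\item[(i)] If $\delta\in(0,1)$ is fixed, then
\[
q\,n^*(k,0,\delta)=k+\{\beta_p(\delta)+o(1)\}\sqrt k .
\]
\item[(ii)] If $\delta\to0$ and $\log(1/\delta)=o(k/\log^2k)$, then
\[
q\,n^*(k,0,\delta)=k+\{\kappa_p+o(1)\}\sqrt{2k\log(1/\delta)} .
\]
\end{enumerate}
In both cases the expansion is attained by distributions of mean degree $O(\log(k/\delta))$, and the right-hand side is also a lower bound on $q\,n^*(k,r,\delta)$ whenever $r=o(k)$.
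\end{theorem}

The mean degree, and hence the cost of encoding and decoding, is of the same order as for the robust soliton distribution. The lower bounds hold over all degree distributions. They do not cover decoders which use Gaussian elimination or pass information back from the precode, and we do not have a closed form for $\beta_p(\delta)$.

To compare with the best possible codes, let $k^*(n,\delta)$ be the largest $k$ with $n^*(k,0,\delta)\le n$. The first corollary evaluates the dispersion of LT codes, in the sense of \citet{polyanskiy2010}. The corresponding limit for unrestricted codes is $pq$.

\begin{corollary}\label{cor:dispersion}
We have
\[
\lim_{\delta\to0}\lim_{n\to\infty}\frac{\{qn-k^*(n,\delta)\}^2}{2n\log(1/\delta)}=q\kappa_p^2\ \ge\ pq+q\kappa_0^2 .
\]
\end{corollary}

The second corollary describes all of the asymptotically optimal degree distributions. For $u\in[K]$, let
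\begin{equation}\label{eq:au}
a_u:=\sum_{d=1}^K\Omega_d\binom{K-u}{d-1}\Big/\binom Kd,\qquad \ell_u:=\sum_{j=u}^K\frac1j .
\end{equation}
Here $a_u$ is the probability that the inputs of an output symbol meet a given set of size $u$ in one given element and no other. The sequence $(a_u)$ determines $\Omega$, is non-increasing, and sums to one. The ideal soliton distribution of \citet{luby2002} has $a_u=\ell_u/K$.

\begin{corollary}\label{cor:shape}
In the setting of Theorem \ref{thm:main}(ii), let $r=0$ and $L:=\log(1/\delta)$. If $\Succ_n(\Omega)\ge1-\delta$ and $qn\le k+\{\kappa_p+o(1)\}\sqrt{2kL}$, then
\[
\sum_{u=1}^k\Bigl|qna_u-\ell_u-\sqrt{2L/k}\;\sigma(u/k)\Bigr|=o\bigl(\sqrt{kL}\bigr).
\]
\end{corollary}

For comparison, Luby's constant ripple corresponds to a profile proportional to $1/x$ in place of $\sigma(x)$, and the square-root heuristic to a profile proportional to $x^{-1/2}$.

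The link with empirical processes comes from an exact formula. Let $Z_1,Z_2,\ldots$ be independent standard exponential random variables, and put
\[
Y_u:=\sum_{j=u}^K\frac{Z_j}j,\qquad \Gamma:=\sum_{j=r+1}^{r+n+1}Z_j .
\]
By the representation of \citet{renyi1953}, $Y_1\ge\cdots\ge Y_K$ are distributed as the order statistics of $K$ independent standard exponentials.

\begin{theorem}\label{thm:formula}
For all $k\ge1$, $r\ge0$, $n\ge k$ and all $\Omega$, we have
\[
\Succ_n(\Omega)=\Prob\{Y_u\le qa_u\Gamma\text{ for all }r<u\le K\}.
\]
\end{theorem}

For an LT code, this is the probability that $k$ of the spacings of $n$ uniform points, arranged in decreasing order, lie below the boundary $(qa_u)$. One consequence is that the finite-length design problem has no spurious local optima, for either of the usual objectives.

\begin{corollary}\label{cor:convex}
For all $k\geq 1$, $r\geq 0$ and $n\ge k$, the map $\Omega\mapsto\Succ_n(\Omega)^{1/n}$ is concave. The expected number of transmissions needed to recover $k$ inputs equals $\E\max_{r<u\le K}Y_u/(qa_u)$, which is a convex function of $\Omega$.
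\end{corollary}

Theorem \ref{thm:formula} turns code design into a search for a confidence band of least area. We build such a band by the method of \citet{reeve2024}, who bounds an empirical distribution function using a family of reverse martingales, choosing the member of the family to suit the interval under consideration. Section \ref{sec:main} proves Theorem \ref{thm:main}, subject to three technical lemmas which are proved in Section \ref{sec:technical}. The corollaries are deduced in Section \ref{sec:corollaries}, and Theorem \ref{thm:formula} is proved in Section \ref{sec:formula}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $n\ge k$ and $r<u\le K$, write
\[
\bar\Gamma:=\frac{\Gamma}{n+1},\qquad V_u:=\frac{Y_u}{\bar\Gamma},\qquad b_u:=q(n+1)a_u-\ell_u ,
\]
so that Theorem \ref{thm:formula} reads
\begin{equation}\label{eq:band}
\Succ_n(\Omega)=\Prob\{V_u-\ell_u\le b_u\text{ for all }r<u\le K\}.
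\end{equation}
Chernoff's bound gives, for $\rho\in(0,1)$,
\begin{equation}\label{eq:gamma}
\Prob(\bar\Gamma<1-\rho)\le e^{(n+1)\{\rho+\log(1-\rho)\}}\le e^{-k\rho^2/2}.
\end{equation}

The martingale in our first lemma is that of \citet[Lemma 1]{reeve2024}, after the change of variable $F=e^{-t}$.

\begin{lemma}\label{lem:martingale}
Let $N\in\N$ and $y,s>0$. With probability at least $1-e^{-y}$, we have
\[
\sum_{j=u}^N\frac{Z_j}{j}\le\log\frac Nu+\frac yu+\frac ys+s\Bigl(\frac1u-\frac1N\Bigr)\qquad\text{for all }u\in[N].
\]
\end{lemma}

\begin{proof}
We may replace the sums by the decreasing order statistics $E^{(1)}\ge\cdots\ge E^{(N)}$ of $N$ independent standard exponentials. Let $X(t)$ be the number of these which exceed $t$, let $\lambda:=s/N$, and define
\[
M(t):=(1+\lambda)^{-N}(1+\lambda e^t)^{X(t)},\qquad t\ge0 .
\]
Given the past at time $t$, the variable $X(t')$ is $\mathrm{Bin}(X(t),e^{t-t'})$ for $t'>t$. Hence $M$ is a non-negative right-continuous martingale with $M(0)=1$, and by Doob's inequality $\sup_tM(t)\le e^y$ with probability at least $1-e^{-y}$. On this event, letting $t\nearrow E^{(u)}$ gives
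\[
E^{(u)}\le\log(e^{c/u}-1)-\log\lambda,\qquad\text{where } c:=y+N\log(1+\lambda)\le y+s .
\]
The derivative of $z\mapsto\log\{(e^z-1)/z\}$ is at most one, so
\[
\log(e^{c/u}-1)\le\log(e^{c/N}-1)+\log\frac Nu+c\Bigl(\frac1u-\frac1N\Bigr).
\]
Finally, $e^{c/N}-1=\lambda e^{y/N}\{1+(1-e^{-y/N})/\lambda\}\le\lambda e^{y/N+y/s}$. Combining these bounds proves the lemma.
\end{proof}

A single value of $s$ gives an excess proportional to $1/u$, as for the robust soliton distribution, and summing over $u$ then loses a factor of $\log k$. We shall instead choose $s$ separately on each of several intervals.

The resulting boundary has to come from a degree distribution. Take $r=0$, and call $\Lambda\in\R^k$ \emph{admissible} if
\[
\Lambda_u=\sum_{d=1}^kw_d\binom{k-u}{d-1}\Big/\binom kd\qquad\text{for some weights }w_1,\ldots,w_k\ge0 .
\]
Non-negative combinations of admissible sequences are admissible. Since $\sum_u\binom{k-u}{d-1}=\binom kd$, we have $|\Lambda|:=\sum_u\Lambda_u=\sum_dw_d$. If $\Lambda\neq0$, then the distribution $\Omega:=w/|\Lambda|$ has $a_u=\Lambda_u/|\Lambda|$, and its mean degree is $k\Lambda_1/|\Lambda|$.

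\begin{lemma}\label{lem:admissible}
The sequences $u\mapsto1/u$ and $u\mapsto(1-\theta)^{u-1}$, for $\theta\in(0,1]$, are admissible. If $Q$ is a fixed polynomial with $Q(1)\ge0$, and $0\le\gamma_k\to0$, then $u\mapsto\ell_u+\gamma_kQ(u/k)$ is admissible for all large $k$.
\end{lemma}

The next lemma shows that we may prescribe the boundary freely in the bulk, and that the last stage of decoding can be protected at a negligible cost. Let
\[
\tau_m:=16e\sum_{j>m}\sqrt{(1+j)2^{-j}},
\]
so that $\tau_m\to0$ as $m\to\infty$.

\begin{lemma}\label{lem:design}
Fix $m\in\N$, let $\eta:=2^{-m}$, and let $Q$ be a polynomial which is non-negative on $[0,\eta]\cup\{1\}$. If $p=0$, suppose also that $\int_0^1Q\ge0$. Let $r=0$, $k\to\infty$ and $1\le L=o(k/\log^2k)$. For all large $k$ there exist $\Omega$ and $n\ge k$, with $qn/k\to1$, such that
\begin{enumerate}
\item[(a)] $qn\le k+\sqrt{kL}\,\{\int_0^1Q+\tau_m+o(1)\}$;
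\item[(b)] $b_u\ge\sqrt{L/k}\;Q(u/k)$ for all $u\in[k]$;
\item[(c)] $\Prob\{V_u-\ell_u>b_u\text{ for some }u\le\eta k\}\le2e^{-L-m}$;
\item[(d)] the mean degree is at most $C(L+\log k)$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J:=\lfloor\log_2k\rfloor+1$ and $v_j:=k2^{-j}$, so that $1/2\le v_J<1$. The blocks $I_j:=\{u\in\N:v_j<u\le2v_j\}$, for $m<j\le J$, partition $\{u\in\N:u\le\eta k\}$. Put $\mu_j:=j/v_j+2\sqrt{(L+j)/v_j}$ and
\[
\Lambda_u:=\ell_u+\sqrt{\frac Lk}\;Q\Bigl(\frac uk\Bigr)+\frac{2L}u+4e\sum_{j=m+1}^J\mu_j\Bigl(1-\frac1{2v_j}\Bigr)^{u-1}.
\]
By Lemma \ref{lem:admissible}, $\Lambda$ is admissible for large $k$. Let $\Omega$ be the associated distribution and let $n:=\max\{k,\lceil|\Lambda|/q\rceil\}$. Then $b_u\ge\Lambda_u-\ell_u$, which gives (b).

Summed over $u$, the first three terms of $\Lambda_u$ contribute $k$, $\sqrt{kL}\{\int_0^1Q+o(1)\}$ and $O(L\log k)=o(\sqrt{kL})$ respectively. The last term contributes at most
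\[
8e\sum_{j=m+1}^Jv_j\mu_j\le8eJ^2+\tau_m\sqrt{kL}.
\]
This proves (a) and shows that $|\Lambda|/k\to1$ and $qn/k\to1$. Also $\sum_{j\le J}\mu_j=O(J+\sqrt{L+J})$ with an absolute constant, and the resulting bound on $\Lambda_1$ gives (d).

For (c), apply Lemma \ref{lem:martingale} for each $j$ with $N=k$, $y=L+j$ and $s=\sqrt{(L+j)v_j}$. Since $\log(k/u)\le\ell_u$, we find that
\[
Y_u\le\ell_u+L/u+\mu_j\qquad\text{for all }m<j\le J\text{ and }u\in I_j,
\]
outside an event of probability at most $\sum_{j>m}e^{-L-j}\le e^{-L-m}$. Let $\rho:=\sqrt{2(L+m)/k}$, which is at most $1/2$ for large $k$. By \eqref{eq:gamma}, we have $1/\bar\Gamma\le1+2\rho$ outside an event of probability at most $e^{-L-m}$. For $u\in I_j$ we have $\ell_u\le1+j\log2\le1.2\cdot2^{j/2}$, and therefore
\[
2\rho\ell_u\le2.4\sqrt{2(L+j)/v_j}\le2\mu_j .
\]
Outside the two exceptional events, it follows that $V_u-\ell_u\le2L/u+4\mu_j$ for $u\in I_j$. On the other hand, $(1-\theta)^{1/\theta-1}\ge1/e$ for $\theta\in(0,1]$. Taking $\theta=1/(2v_j)$ and using $Q\ge0$ on $[0,\eta]$ gives $b_u\ge2L/u+4\mu_j$ for $u\in I_j$, as required.
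\end{proof}

Two further lemmas deal with the bulk and with the limiting problem.

\begin{lemma}\label{lem:limits}
Suppose that $k\to\infty$, $r=o(k)$, $n\ge k$ and $qn/k\to1$.
\begin{enumerate}
\item[(a)] The variables can be coupled with $G$ so that, for every $\eta\in(0,1)$,
\[
\sup_{x\in[\eta,1]}\bigl|\sqrt K\,(V_{\lceil xK\rceil}-\ell_{\lceil xK\rceil})-G(x)\bigr|\to0\quad\text{in probability}.
\]
\item[(b)] If $L\to\infty$, $L=o(k)$, $u/K\to x\in(0,1]$ and $t>0$, then
\[
\frac1L\log\Prob\bigl\{V_u-\ell_u>t\sqrt{L/K}\bigr\}\to-\frac{t^2}{2\sigma^2(x)},
\]
where the limit is $-\infty$ if $x=1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:beta}
Almost surely, $x^{3/4}G(x)\to0$ as $x\searrow0$. The function $\beta_p$ is finite and continuous on $(0,1)$. If $p=0$, then $\int_0^1G=0$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $L:=1$ in case (i) and $L:=\log(1/\delta)$ in case (ii).

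\medskip\noindent\emph{Upper bound in (i).}
Take $\eps\in(0,\delta/2)$, and choose a continuous integrable $f$ with $\Prob(G\le f)\ge1-\delta+2\eps$ and $\int_0^1f\le\beta_p(\delta-2\eps)+\eps$. Then $f(1)\ge0$ because $G(1)=0$, and $\int_0^1f\ge0$ if $p=0$, by Lemma \ref{lem:beta}. Choose $m$ so large that $\tau_m$, $2e^{-1-m}$ and $\int_0^\eta|f|$ are all at most $\eps$, where $\eta=2^{-m}$. By the Weierstrass approximation theorem there is a polynomial $Q$ with
\[
Q\ge0\text{ on }[0,\eta],\qquad Q\ge f+\eps\text{ on }[\eta,1],\qquad \int_0^1f\le\int_0^1Q\le\int_0^1f+3\eps .
\]
Take $\Omega$ and $n$ from Lemma \ref{lem:design}. In \eqref{eq:band}, the indices $u\le\eta k$ cause failure with probability at most $\eps$. By Lemmas \ref{lem:design}(b) and \ref{lem:limits}(a), the remaining indices cause failure with probability at most $\Prob(G\not\le f)+o(1)\le\delta-2\eps+o(1)$. Hence $\Succ_n(\Omega)\ge1-\delta$ for large $k$, while
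\[
qn\le k+\{\beta_p(\delta-2\eps)+5\eps+o(1)\}\sqrt k .
\]
Now let $\eps\searrow0$ and use the continuity of $\beta_p$.

\medskip\noindent\emph{Upper bound in (ii).}
Take $\eps>0$, and choose $m\ge2$ with $\tau_m\le\eps$. Choose a polynomial $Q$ with $Q\ge\sqrt2\sigma+\eps$ on $[\eta,1]$, $Q\ge0$ on $[0,\eta]$ and $\int_0^1Q\le\sqrt2\kappa_p+2\eps$, and take $\Omega$ and $n$ from Lemma \ref{lem:design}. The indices $u\le\eta k$ cause failure with probability at most $2e^{-2}\delta<\delta/2$. Since $\eps$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:bulk}
\Prob\bigl\{V_u-\ell_u>(\sqrt2\sigma(u/k)+\eps)\sqrt{L/k}\ \text{ for some }u>\eta k\bigr\}=o(e^{-L}).
\end{equation}
For $h>0$, put $c_h:=(2+\eta^{-2})\sqrt h+2h/\eta$. Fix $h$ so small that
\[
c_h+\sqrt2\sup\{|\sigma(x)-\sigma(x')|:x,x'\in[\eta,1],\ |x-x'|\le h\}<\eps/2,
\]
and divide $(\eta,1]$ into finitely many cells of length at most $h$. Consider one cell $(x',x]$, and let $w:=\lceil xk\rceil$. For integers $u$ with $x'k<u<w$, we have
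\[
Y_u-Y_w=\sum_{j=u}^{w-1}\frac{Z_j}j,\qquad \frac1u-\frac1{w-1}\le\frac{h}{\eta^2k},\qquad \log\frac{w-1}u\le\ell_u-\ell_w\le\frac h\eta+o(1).
\]
Apply Lemma \ref{lem:martingale} with $N=w-1$, $y=2L$ and $s=\sqrt{kL/h}$. With probability at least $1-e^{-2L}$, all of these $u$ satisfy
\[
Y_u-Y_w\le\ell_u-\ell_w+\{(2+\eta^{-2})\sqrt h+o(1)\}\sqrt{L/k}.
\]
By \eqref{eq:gamma}, $\bar\Gamma\ge1-2\sqrt{L/k}$ with probability at least $1-e^{-2L}$. When both events hold, we obtain
\[
V_u-\ell_u\le V_w-\ell_w+\{c_h+o(1)\}\sqrt{L/k}\qquad\text{for all }x'k<u\le w .
\]
By Lemma \ref{lem:limits}(b), we have $V_w-\ell_w\le\{\sqrt2\sigma(x)+\eps/2\}\sqrt{L/k}$ outside an event of probability $o(e^{-L})$. A union bound over the cells now gives \eqref{eq:bulk}.

In both cases, the assertion about the mean degree follows from Lemma \ref{lem:design}(d), on letting $\eps\searrow0$ sufficiently slowly with $k$.

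\medskip\noindent\emph{Preparation for the lower bounds.}
Let $r=o(k)$ and suppose that $\Succ_n(\Omega)\ge1-\delta$. Each recovered input uses up one output symbol, so $n\ge k$. By passing to a subsequence we may assume that $qn\le k+O(\sqrt{kL})$, since otherwise there is nothing to prove. Define
\[
u(x):=\max\{r+1,\lceil xK\rceil\},\qquad f_k(x):=\sqrt{K/L}\;b_{u(x)},\qquad x\in(0,1].
\]
The sequence $(a_u)$ is non-increasing with sum one, and $r\ell_{r+1}+\sum_{u>r}\ell_u=k$. Therefore
\begin{equation}\label{eq:budget}
q(n+1)\ge r(\ell_{r+1}+b_{r+1})+\sum_{u>r}(\ell_u+b_u)=k+\sqrt{KL}\int_0^1f_k .
\end{equation}
The variables $Z_j/\Gamma$, for $r<j\le r+n+1$, are uniformly distributed on the simplex. Hence $\E V_u=\ell_u$ and
\[
\operatorname{Var}V_u=\frac{n+1}{n+2}\biggl(\sum_{j=u}^K\frac1{j^2}-\frac{\ell_u^2}{n+1}\biggr)\le\frac2u .
\]
By \eqref{eq:band}, we have $\Prob(V_u-\ell_u\le b_u)\ge1-\delta$ for each $u>r$, so Chebyshev's inequality gives
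\begin{equation}\label{eq:floor}
f_k(x)\ge-\sqrt{\frac{2}{(1-\delta)Lx}}\qquad\text{for all }x\in(0,1].
\end{equation}
It follows from \eqref{eq:budget} and \eqref{eq:floor} that $qn/k\to1$, so Lemma \ref{lem:limits} applies. By \eqref{eq:budget}, it remains to bound $\liminf\int_0^1f_k$ from below.

\medskip\noindent\emph{Lower bound in (i).}
Take $\eps\in(0,(1-\delta)/2)$. By Lemma \ref{lem:beta}, for all small $\eta>0$ we have $G(x)\le x^{-3/4}$ on $(0,\eta)$ with probability at least $1-\eps$. By \eqref{eq:band} and Lemma \ref{lem:limits}(a), for large $k$ we have $G\le f_k+\eps$ on $[\eta,1]$ with probability at least $1-\delta-\eps$. The function which equals $x^{-3/4}$ on $(0,\eta)$ and $f_k+\eps$ on $[\eta,1]$ has finitely many jumps, so it has a continuous majorant whose integral is larger by at most $\eps$. Using this majorant in the definition of $\beta_p$, and using \eqref{eq:floor} on $(0,\eta)$, we get
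\[
\beta_p(\delta+2\eps)\le\int_0^1f_k+2\eps+4\eta^{1/4}+2\sqrt{\frac{2\eta}{1-\delta}}
\]
for large $k$. Letting $k\to\infty$, then $\eta\searrow0$, and then $\eps\searrow0$ yields $\liminf\int_0^1f_k\ge\beta_p(\delta)$.

\medskip\noindent\emph{Lower bound in (ii).}
Fix $x\in(0,1)$ and $0<t<\sqrt2\sigma(x)$. By Lemma \ref{lem:limits}(b), for large $k$ the probability that $V_{u(x)}-\ell_{u(x)}>t\sqrt{L/K}$ is greater than $e^{-L}=\delta$. In view of \eqref{eq:band}, this forces $f_k(x)>t$. Hence
\begin{equation}\label{eq:pointwise}
\liminf_{k\to\infty}f_k(x)\ge\sqrt2\,\sigma(x)\qquad\text{for all }x\in(0,1).
\end{equation}
Fatou's lemma applies because of \eqref{eq:floor}, and gives $\liminf\int_0^1f_k\ge\sqrt2\kappa_p$.
\end{proof}

\section{Proofs of technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:admissible}]
By the binomial theorem, the weights $w_d=\binom kd\theta^{d-1}(1-\theta)^{k-d}$ give $\Lambda_u=(1-\theta)^{u-1}$. Integrating over $\theta\in(0,1]$ shows that the weights $w_d=1/d$ give $\Lambda_u=1/u$.

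Next, take the ideal soliton weights $w_1=1$ and $w_d=k/\{d(d-1)\}$ for $d\ge2$. Then $\Lambda_k=1/k$, and for $u<k$ we have
\[
\Lambda_u-\Lambda_{u+1}=\sum_{d=2}^kw_d\frac{\binom{k-u-1}{d-2}}{\binom kd}=\sum_{d=2}^k\frac1{d-1}\,\frac{\binom{k-1-u}{d-2}}{\binom{k-1}{d-1}}=\frac1u ,
\]
by the previous identity with $k-1$ in place of $k$. Thus $\Lambda_u=\ell_u$.

Finally, write
\[
\binom{k-u}{d-1}\Big/\binom kd=\frac dk\,\phi_{d,k}\Bigl(\frac uk\Bigr),\qquad\phi_{d,k}(x):=\prod_{i=1}^{d-1}\frac{k(1-x)-i+1}{k-i}.
\]
The polynomial $\phi_{d,k}$ has degree $d-1$, converges coefficientwise to $(1-x)^{d-1}$ as $k\to\infty$, and vanishes at $x=1$ when $d\ge2$. If $Q$ has degree $D$, it follows that $Q=\sum_{d=1}^{D+1}c_{d,k}\phi_{d,k}$, where the coefficients are bounded in $k$ and $c_{1,k}=Q(1)\ge0$. Adding $\gamma_kQ(u/k)$ to $\ell_u$ therefore changes $w_d$ by $\gamma_kkc_{d,k}/d$ for $d\le D+1$. This change is non-negative for $d=1$. For $2\le d\le D+1$ it is $o(k)$, and so is eventually smaller in absolute value than the soliton weight.
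\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limits}]
(a) Let $B_K(y):=K^{-1/2}\sum_{j\le yK}(Z_j-1)$. By Donsker's theorem and Skorokhod's representation theorem \citep{billingsley1999}, we may assume that $B_K\to B$ uniformly on $[0,1+1/q]$ almost surely. With $u=\lceil xK\rceil$, summation by parts gives
\[
\sqrt K(Y_u-\ell_u)\to B(1)-\frac{B(x)}x+\int_x^1\frac{B(y)}{y^2}\,dy=\int_x^1\frac{dB(y)}y ,
\]
uniformly over $x\in[\eta,1]$. Moreover, $\ell_u\to-\log x$ uniformly on this interval, and
\[
\sqrt K(\bar\Gamma-1)=\frac K{n+1}\Bigl\{B_K\Bigl(\frac{r+n+1}K\Bigr)-B_K\Bigl(\frac rK\Bigr)\Bigr\}\to qB(1/q).
\]
The claim follows because $V_u-\ell_u=\{Y_u-\ell_u-\ell_u(\bar\Gamma-1)\}/\bar\Gamma$.

(b) Let $z:=t\sqrt{L/K}$ and $\alpha:=(\ell_u+z)/(n+1)$. Put $c_j:=1/j$ for $u\le j\le K$ and $c_j:=0$ otherwise. The event $\{V_u-\ell_u>z\}$ is the event $\{W>z\}$, where
\[
W:=\sum_{j=r+1}^{r+n+1}(c_j-\alpha)(Z_j-1).
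\]
We have $\max_j|c_j-\alpha|=O(1/K)$, and
\[
K\sum_{j=r+1}^{r+n+1}(c_j-\alpha)^2=K\sum_{j=u}^K\frac1{j^2}-\frac{K(\ell_u^2-z^2)}{n+1}\to\sigma^2(x).
\]
Now $\log\E e^{\xi(Z_1-1)}=\xi^2/2+O(|\xi|^3)$ as $\xi\to0$, and $L/K\to0$. Consequently,
\[
\frac1L\log\E\exp\bigl(\theta\sqrt{KL}\,W\bigr)\to\frac{\theta^2\sigma^2(x)}2\qquad\text{for every }\theta\in\R .
\]
By the G\"artner--Ellis theorem \citep[Theorem 2.3.6]{dembo1998}, $\sqrt{K/L}\,W$ satisfies a large deviations principle with speed $L$ and rate function $t\mapsto t^2/\{2\sigma^2(x)\}$. This gives the result for $x<1$. For $x=1$ it follows from Chernoff's bound with $\theta$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
The process $\int_x^1y^{-1}dB(y)$ is a standard Brownian motion evaluated at time $1/x-1$, so the first claim follows from the law of the iterated logarithm. Hence $\Prob\{G(x)\le Cx^{-3/4}\text{ on }(0,1]\}\to1$ as $C\to\infty$, which shows that $\beta_p(\delta)<\infty$. If $\Prob(G\le f)\ge1-\delta$, then $f(x)\ge\sigma(x)\Phi^{-1}(1-\delta)$ for every $x$, where $\Phi$ is the standard normal distribution function. Thus
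\[
\beta_p(\delta)\ge\kappa_p\Phi^{-1}(1-\delta)>-\infty .
\]

Gaussian measures on Euclidean space are log-concave \citep{prekopa1971}. Applying this to $G$ on finite sets increasing to a dense subset of $(0,1]$, we find that
\[
\Prob\{G\le(1-t)f_0+tf_1\}\ge\Prob(G\le f_0)^{1-t}\,\Prob(G\le f_1)^t
\]
for continuous $f_0,f_1$ and $t\in(0,1)$. Therefore $y\mapsto\beta_p(1-e^{-y})$ is a finite convex function on $(0,\infty)$, and so is continuous.

Lastly, the stochastic Fubini theorem gives $\int_0^1G=B(1)-qB(1/q)$, which vanishes when $p=0$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary \ref{cor:dispersion}]
For each $t\in\R$, the map $k\mapsto k+t\sqrt k$ is eventually increasing. We may therefore invert Theorem \ref{thm:main}(i) to obtain $k^*(n,\delta)=qn-\{\beta_p(\delta)+o(1)\}\sqrt{qn}$. The inner limit in the corollary is thus $q\beta_p(\delta)^2/\{2\log(1/\delta)\}$.

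Given any sequence $\delta_i\to0$, use Theorem \ref{thm:main}(i) to choose $k_i\ge\log^2(1/\delta_i)$ so large that
\[
\bigl|\{qn^*(k_i,0,\delta_i)-k_i\}/\sqrt{k_i}-\beta_p(\delta_i)\bigr|\le1 .
\]
Theorem \ref{thm:main}(ii) applies along this sequence, and shows that $\beta_p(\delta_i)/\sqrt{2\log(1/\delta_i)}\to\kappa_p$. This proves the equality.

For the inequality, let $\sigma_0$ denote the function $\sigma$ when $p=0$. Then $\sigma(x)$ is the Euclidean norm of the vector $(\sigma_0(x),\sqrt p\,\log(1/x))$, whose integral over $(0,1]$ is $(\kappa_0,\sqrt p)$. The triangle inequality gives $\kappa_p^2\ge\kappa_0^2+p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
Let $f_k$ be as in the proof of Theorem \ref{thm:main}. By \eqref{eq:floor}, \eqref{eq:pointwise} and dominated convergence, $\int_0^1(\sqrt2\sigma-f_k)_+\to0$. By \eqref{eq:budget} and the assumption on $n$, we have $\limsup\int_0^1(f_k-\sqrt2\sigma)\le0$. Together these imply that $\int_0^1|f_k-\sqrt2\sigma|\to0$. Since $\sigma(x)\le x^{-1/2}$, dominated convergence also gives $\int_0^1|\sigma(\lceil xk\rceil/k)-\sigma(x)|\,dx\to0$. Hence
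\[
\sum_{u=1}^k\bigl|b_u-\sqrt{2L/k}\,\sigma(u/k)\bigr|=o(\sqrt{kL}).
\]
Replacing $n+1$ by $n$ in the definition of $b_u$ changes this sum by at most one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
By Theorem \ref{thm:formula}, $\Succ_n(\Omega)$ is $n!$ times the volume of the polytope
\[
\mathcal K(\Omega):=\biggl\{(z_{r+1},\ldots,z_{r+n})\in[0,\infty)^n:\ \sum_jz_j\le1,\ \ \sum_{j=u}^K\frac{z_j}j\le qa_u\text{ for all }r<u\le K\biggr\}.
\]
Each $a_u$ is linear in $\Omega$, so $\mathcal K((1-t)\Omega+t\Omega')\supseteq(1-t)\mathcal K(\Omega)+t\mathcal K(\Omega')$ for $t\in[0,1]$. These polytopes contain the origin, and concavity follows from the Brunn--Minkowski inequality.

For the second claim, transmit the symbols at the jump times of an independent Poisson process of rate one, and let $T$ be the first time at which $k$ inputs can be recovered. Then $\E T$ is the expected number of transmissions needed. By \eqref{eq:poisson} below, $T$ has the same distribution as $\max_{r<u\le K}Y_u/(qa_u)$, where division by zero gives $\infty$. This maximum is a convex function of $\Omega$, and hence so is its expectation.
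\end{proof}

\section{Proof of the formula for the success probability}\label{sec:formula}

The Markov chain in the first half of the proof is essentially that of \citet{maneva2006}; compare also \citet{darling2005}. We identify it with an empirical process and then remove the Poisson randomisation exactly.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Suppose first that the number of transmissions is Poisson with mean $\nu>0$. For non-empty $S\subseteq[K]$, the numbers of received symbols with input set $S$ are then independent Poisson variables with means $\nu q\Omega_{|S|}/\binom K{|S|}$.

The set recovered by peeling does not depend on the order of operations, so we may run the decoder as follows. Let $U$ be the set of unprocessed inputs, initially $[K]$. Call $i\in U$ \emph{marked} if some received symbol has $S\cap U=\{i\}$. If no input is marked then stop, and otherwise remove the smallest marked input from $U$. An input which is marked stays marked until it is removed. Let $X_u$ be the number of unmarked elements of $U$ when $|U|=u$. The decoder stops at the first $u$ for which $X_u=u$.

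Suppose that $|U|=u+1$ and that $i_0$ is removed. The history so far depends only on the counts of sets with $|S\cap U|\le1$. An unmarked input $i$ becomes marked precisely when there is a received symbol with $S\cap U=\{i_0,i\}$. These families of sets have not yet been examined, they are disjoint for different $i$, and each has total mean $\nu q(a_u-a_{u+1})$. Thus, conditionally on the history,
\[
X_u\sim\mathrm{Bin}\bigl(X_{u+1},e^{-\nu q(a_u-a_{u+1})}\bigr).
\]
With the conventions $X_{K+1}:=K$ and $a_{K+1}:=0$, this also describes the initial marking.

If $E_1,\ldots,E_K$ are independent standard exponentials, then the counts $|\{i:E_i>\nu qa_u\}|$, for $u=K,K-1,\ldots,1$, form a Markov chain with the same transitions. Such a count is less than $u$ if and only if the $u$th largest of the $E_i$ is at most $\nu qa_u$. The decoder recovers at least $k$ inputs if and only if it does not stop at any $u>r$. Therefore
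\begin{equation}\label{eq:poisson}
\sum_{n\ge0}e^{-\nu}\frac{\nu^n}{n!}\Succ_n(\Omega)=\Prob\{Y_u\le\nu qa_u\text{ for all }r<u\le K\}=\nu^k\int_{\mathcal Z}e^{-\nu|z|}\,dz .
\end{equation}
Here $|z|:=\sum_jz_j$, and $\mathcal Z$ is the set of $z=(z_{r+1},\ldots,z_K)\in[0,\infty)^k$ such that $y_u:=\sum_{j=u}^Kz_j/j\le qa_u$ for all $r<u\le K$. For $z\in\mathcal Z$, we have
\[
|z|=ry_{r+1}+\sum_{u>r}y_u\le q\sum_{u=1}^Ka_u\le1 .
\]
Multiply \eqref{eq:poisson} by $e^\nu$, expand $e^{\nu(1-|z|)}$ as a power series, and compare the coefficients of $\nu^n$. For $n\ge k$ this gives
\[
\Succ_n(\Omega)=\int_{\mathcal Z}\frac{n!}{(n-k)!}(1-|z|)^{n-k}\,dz .
\]
The set $\mathcal Z$ lies in the simplex $\{z\ge0:|z|\le1\}$, on which the integrand is the Dirichlet density of $(Z_{r+1},\ldots,Z_K)/\Gamma$. This completes the proof.
\end{proof}

\end{document}
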